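\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\obs}{obs}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
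\newcommand{\bH}{\mathbf{H}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tsigma}{\widetilde{\sigma}}

\begin{document}

\title[Stability and Transfer of Plancherel Measures]{Stability and Transfer of Plancherel Measures for $p$-adic Groups, and Langlands' Formula for Levi Subgroups of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field of characteristic $0$, and let $M$ be any Levi subgroup of any connected reductive $F$-group. We prove that when a stable virtual character of $M(F)$ is split according to the Plancherel measures of its constituents, each part is stable, and that this splitting commutes with transfer to inner forms. We also prove that the discrete series of $M$ and of its inner forms have the same Plancherel measures. Nothing is assumed about $L$-packets or about $p$. When the ambient group is an inner form of a split group and $M$ is of type $A$, we prove Langlands' formula for the Plancherel measure in terms of Artin factors, for all irreducible representations. This includes the groups of type $E_6$, $E_7$ and $E_8$. Both results strengthen a conditional theorem of Choiy.
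\end{abstract}

\maketitle

\section{Introduction}

Langlands conjectured in \cite[Appendix II]{la76} that the Plancherel measure of a representation of a Levi subgroup is a product of Artin factors of its $L$-parameter. Over archimedean fields this is a theorem \cite{ar89}. The formula predicts that the measure is constant on an $L$-packet, and that it does not change on passing to an inner form.

Over a $p$-adic field these predictions have been verified in special situations. Arthur and Clozel treated the inner forms of $GL_n$ \cite{ac89}, and Mui\'c and Savin treated Siegel Levi subgroups by a global method \cite{ms00}. Choiy \cite{ch} extended that method to the Levi subgroups $M$ of a split group for which
\begin{equation}\label{typeA}
\prod_{j} SL_{n_j}\subseteq M\subseteq \tM:=\prod_{j}GL_{n_j}.
\end{equation}
His theorem requires the representations of both $M(F)$ and its inner form to be supercuspidal, and it assumes that the measure is constant on the packets of the inner form. For general groups, Shahidi \cite[\S9]{sh90} deduced constancy from conjectural stability properties of $L$-packets, and he conjectured the transfer to inner forms. Varma \cite{va} developed this argument into a proof of constancy and transfer for discrete series packets that have suitable stability properties. In view of his work, we claim no novelty for the mere removal of Choiy's hypothesis. Such packets are not known to exist for a general group, however.

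Our first purpose is to prove the two predictions for all groups, in a form that does not presuppose $L$-packets. Let $G$ be a connected reductive quasi-split group over a $p$-adic field $F$ of characteristic $0$. Let $G'$ be an inner form of $G$, let $M'$ be a Levi subgroup of $G'$, and let $M$ be the corresponding Levi subgroup of $G$. For an irreducible representation $\sigma$ of $M(F)$ or $M'(F)$, we write $\mu(\nu,\sigma)$ for its Plancherel measure. This is a meromorphic function of $\nu\in\ma^*_{M,\CC}$, normalized in Section \ref{prelim}. For a virtual character $\Theta=\sum c_\sigma\Theta_\sigma$ and a meromorphic function $m$, put
\[
\Theta[m]=\sum_{\mu(\cdot,\sigma)=m}c_\sigma\Theta_\sigma .
\]

\begin{thm}\label{mainA}
Let $G$, $G'$, $M$ and $M'$ be arbitrary as above.
\begin{itemize}
\item[(a)] If $\Theta$ is a stable virtual character of $M(F)$ or of $M'(F)$, then every $\Theta[m]$ is stable.
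\item[(b)] If a virtual character $\Theta'$ of $M'(F)$ is the transfer of a stable virtual character $\Theta$ of $M(F)$, then $\Theta'[m]$ is the transfer of $\Theta[m]$ for every $m$.
\item[(c)] The set of functions $\mu(\cdot,\sigma)$, with $\sigma$ in the discrete series, is the same for $M(F)$ and for $M'(F)$.
\end{itemize}
\end{thm}

In particular, suppose that $\Theta$ is stable and that no non-empty proper partial sum of $\Theta$ is stable. Then all constituents of $\Theta$ and of its transfer have the same Plancherel measure.

Our second purpose is to compute the measure in the setting of \cite{ch}. Let $\tM'$ be the inner form of $\tM$ that contains $M'$. Let $P=MN$ be a parabolic subgroup, and let $r$ be the representation of $\prod_j GL_{n_j}(\CC)$ on $\Lie\widehat N$ through its quotient $\widehat M$.

\begin{thm}\label{mainB}
Suppose that $G$ is split and that $M$ satisfies \eqref{typeA}. Let $\tsigma'$ be any irreducible representation of $\tM'(F)$, with $L$-parameter $\phi$, and let $\sigma'$ be any irreducible constituent of $\tsigma'|_{M'(F)}$. Then, for the Haar measures attached to an additive character $\psi$,
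\[
\mu(\nu,\sigma')=\gamma(0,r\circ\phi_\nu,\psi)\,\gamma(0,r^\vee\circ\phi_\nu,\bar\psi),
\]
where the factors on the right are Artin factors. The case $G'=G$ is included.
\end{thm}

For generic representations, Shahidi proved such a formula with his own $\gamma$-factors \cite[Corollary 3.6]{sh90}. Their comparison with Artin factors has proceeded case by case; see \cite{he10,cst,she} for exterior and symmetric squares, and \cite{hl} for the Asai cube. For the exterior cube of $GL_6$, stability under highly ramified twists was proved only recently, by Deng and She \cite{ds}. To our knowledge, Theorem \ref{mainB} is new even for the split groups of type $E_6$, $E_7$ and $E_8$, where the exterior cubes of $GL_6$, $GL_7$ and $GL_8$ occur. We show that the two kinds of $\gamma$-factors agree up to a constant which cancels in the Plancherel measure. We do not determine this constant.

Theorem \ref{mainA} is proved in three steps. First, the Laurent coefficients of $\mu$ define elements of the Bernstein center of $M(F)$. Second, the functional equation of global intertwining operators shows that the Plancherel measure of one component of a cusp form is determined by the cuspidal supports of the other finite components. This is the idea of \cite{ms00}, and we also borrow from \cite{ch} the use of many places with the same completion. Next, we insert this information into a trace formula which is stabilized by Euler--Poincar\'e functions, as in Kottwitz \cite{ko88}. We then return to a local statement in the manner of \cite{dkv,ar96}. The outcome is that our central elements preserve the matching of orbital integrals (Theorem \ref{multiplier}).

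These elements are therefore \emph{very stable}, in the terminology of \cite{bk}. Hansen \cite{ha} has proved very stability for the excursion operators of Fargues and Scholze. As far as we know, $\mu$ has not been shown in general to depend only on the Fargues--Scholze parameter, so his theorem does not imply ours.

For Theorem \ref{mainB} we compare two global functional equations, as in \cite{he10,cst} and, over function fields, in \cite{gl}. The new point is that $r$ has no multiple weights. We can therefore globalize $\phi$ to a compatible system whose composite with each constituent of $r$ is regular. The potential automorphy theorem of Patrikis and Taylor \cite{pt} then supplies the functional equation on the Galois side.

Section \ref{prelim} fixes the normalizations and constructs the central elements. Section \ref{global} contains the global preparations. Theorem \ref{mainA} is proved in Section \ref{transfer}, and Theorem \ref{mainB} in Section \ref{artin}. Section \ref{appl} gives applications to local $L$-factors and to reducibility.

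\section{Preliminaries}\label{prelim}

\subsection{Notation and Conventions}
The residue field of $F$ has $q$ elements. Number fields and groups over them are written in boldface. Representations are smooth and complex. A virtual character is a finite complex linear combination of irreducible characters.

For a connected reductive $F$-group $M$, let $A_M$ be its split component and put $\ma^*_{M,\CC}=X^*(M)_F\otimes\CC$. Let $H_M:M(F)\to\ma_M$ be the usual homomorphism, and let $\Lambda_M$ be its image. We identify unramified characters of $M(F)$ with characters of the lattice $\Lambda_M$. The twist of $\sigma$ by $\nu\in\ma^*_{M,\CC}$ is $\sigma_\nu$, so that $\sigma_{s\lambda}=\sigma\otimes|\lambda|^s$ for $\lambda\in X^*(M)_F$.

The Bernstein center of $M(F)$ is the algebra of regular functions on the variety of cuspidal supports \cite{be}. An element $z$ acts on $C_c^\infty(M(F))$, and $\sigma(z\cdot f)=z(\sigma)\sigma(f)$ for irreducible $\sigma$. We shall use two elementary facts.
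\begin{itemize}
\item[(Z1)] For a compact open subgroup $K$, the function $z$ is bounded on the irreducible unitary $\sigma$ with $\sigma^K\ne0$. A bound is the $L^1$-norm of $z\cdot e_K$, where $e_K$ is the idempotent of $K$.
\item[(Z2)] There is an element $z^*$ of the center such that $z^*(\sigma)=\overline{z(\sigma)}$ for unitary $\sigma$. It is given by $z^*(\sigma)=\overline{z(\bar\sigma^\vee)}$.
\end{itemize}

\subsection{Plancherel Measures}\label{pm}
In this subsection $G$ is any connected reductive group over $F$. Let $P=MN$ and $\bar P=M\bar N$ be opposite parabolic subgroups. Let $J_{\bar P|P}(\sigma_\nu)$ and $J_{P|\bar P}(\sigma_\nu)$ be the standard intertwining operators, defined by integration over $\bar N(F)$ and $N(F)$.

\begin{defn}
For an irreducible representation $\sigma$ of $M(F)$, the \emph{Plancherel measure} $\mu(\nu,\sigma)=\mu^G(\nu,\sigma)$ is defined by
\[
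J_{P|\bar P}(\sigma_\nu)J_{\bar P|P}(\sigma_\nu)=\mu(\nu,\sigma)^{-1}.
\]
\end{defn}

It is a non-zero rational function on the torus of unramified characters \cite[IV.3]{wa}. It depends on the Haar measures only through their product on $N(F)\times\bar N(F)$. For unitary $\sigma$ and imaginary $\nu$ the two operators are adjoint, so $\mu(\nu,\sigma)\ge0$ wherever it is defined. We use the same definition over $\CC$.

Let $(L,\rho)$ represent the cuspidal support of $\sigma$. Then $\sigma$ embeds in $\Ind_Q^M\rho$ for some parabolic subgroup $Q$ of $M$ with Levi factor $L$, and $J_{\bar P|P}(\sigma_\nu)$ is a restriction of $J_{Q\bar N|QN}(\rho_\nu)$. The factorization into rank-one operators \cite[IV.1, IV.3]{wa} gives
\begin{equation}\label{product}
\mu^G(\nu,\sigma)=\prod_\alpha\mu^{L_\alpha}(\nu,\rho).
\end{equation}
Here $\alpha$ runs over the reduced roots of $A_L$ in $N$, the group $L_\alpha$ is the Levi subgroup attached to $\alpha$ in which $L$ is maximal, and the measures are factored accordingly.

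We call $\lambda\in X^*(M)_F$ \emph{regular} if $\langle\lambda,\beta^\vee\rangle\ne0$ for every absolute root $\beta$ in $N$.

\begin{lm}\label{center}
Let $\lambda$ be regular. Then $\mu(s\lambda,\sigma)$ is a non-zero rational function of $t=q^{-s}$. Write its Laurent expansion at $t=0$ as $\sum_n z_{\lambda,n}(\sigma)t^n$.
\begin{itemize}
\item[(a)] Each $z_{\lambda,n}$ belongs to the Bernstein center of $M(F)$.
\item[(b)] The numbers $z_{\lambda,n}(\sigma)$, for all regular $\lambda$ and all $n$, determine $\mu(\cdot,\sigma)$.
\item[(c)] For unitary $\sigma$ we have $\overline{z_{\lambda,n}(\sigma)}=z_{-\lambda,n}(\sigma)$.
\end{itemize}
\end{lm}

\begin{proof}
Fix a cuspidal pair $(L,\rho)$ in $M$. Let $h_\alpha$ generate the intersection of $\Lambda_L$ with the line $\ker(\ma_L\to\ma_{L_\alpha})$. The function $\mu^{L_\alpha}$ is invariant under twisting by unramified characters of $L_\alpha(F)$. Its value at an unramified twist $\rho\otimes\chi$ is therefore $R_\alpha(\chi(h_\alpha))$, for a non-zero rational function $R_\alpha$ of one variable. If $\sigma$ has cuspidal support $(L,\rho\otimes\chi)$, then \eqref{product} becomes
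\[
\mu(s\lambda,\sigma)=\prod_\alpha R_\alpha\big(\chi(h_\alpha)t^{k_\alpha}\big).
\]
The integers $k_\alpha$ are non-zero because $\lambda$ is regular. This proves the first assertion. Expanding each $R_\alpha$ at $0$ or at $\infty$, we see that $z_{\lambda,n}(\sigma)$ is a Laurent polynomial in the $\chi(h_\alpha)$. This proves (a).

The real points of the lines $\CC\lambda$ are dense in $\ma_M^*$, which gives (b). For unitary $\sigma$, the function $m(t)=\mu(s\lambda,\sigma)$ is real on $|t|=1$. Hence $\overline{m(\bar t)}=m(1/t)$, which gives (c).
\end{proof}

\begin{lm}\label{complex}
Over $\CC$, for a fixed regular $\lambda$ and irreducible unitary $\tau$, the function $\mu(s\lambda,\tau)$ is a polynomial in $s$ whose leading term does not depend on $\tau$.
\end{lm}

\begin{proof}
Embed $\tau$ infinitesimally in a principal series, and factor the operators as in \eqref{product}. For $SL_2(\CC)$ and the character $(y/|y|)^k(y\bar y)^u$, the Plancherel measure is a fixed positive multiple of $k^2/4-u^2$ (see \cite[\S3]{ar89}). Hence
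\[
\mu(s\lambda,\tau)=c\prod_\beta\big(k_\beta^2/4-(u_\beta+s\langle\lambda,\beta^\vee\rangle)^2\big),
\]
where $\beta$ runs over the roots in $N$, and $c>0$ depends only on the measures.
\end{proof}

\subsection{Inner Forms}\label{inner}
From now on $G$ is quasi-split, and $P'=M'N'$ is a parabolic subgroup of an inner form $G'$. Choose the inner twist $\varphi:G'_{\bar F}\to G_{\bar F}$ so that it carries $(P',M')$ to a standard pair $(P,M)$. Its cocycle then takes values in
\[
H=M/Z(G).
\]
We use $\varphi$ to identify $X^*(M')_F$ with $X^*(M)_F$, and $A_{M'}$ with $A_M$.

Fix a non-zero $F$-rational form $\omega$ of top degree on $\Lie N\oplus\Lie\bar N$. The group $H$ fixes $\omega$, so $\varphi^*\omega$ is also $F$-rational. We always use the measure $|\omega|$ on $N(F)\times\bar N(F)$, and the measure $|\varphi^*\omega|$ on $N'(F)\times\bar N'(F)$.

\begin{rem}
The measure in \cite{ch} is ours multiplied by the square of Harish-Chandra's constant $\gamma(G|M)$. This factor has to be removed for an exact equality to hold, since it may differ for $G$ and $G'$. For example, with corresponding measures the constant is $(1+q^{-1}+q^{-2})(1+q^{-2})$ for $GL_2\times GL_2\subset GL_4$, and it is $q^{-1}(1+q^{-2})$ for the quaternionic inner form. The measures attached in \cite{ch} to other Weyl elements are products of rank-one measures, and our results apply to each factor.
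\end{rem}

Let $\gamma\in M(F)$ be strongly regular. An element $\gamma'\in M'(F)$ \emph{corresponds} to $\gamma$ if $\varphi(\gamma')$ is $M(\bar F)$-conjugate to $\gamma$. Every strongly regular $\gamma'$ corresponds to some $\gamma$, because $M$ is quasi-split. For $f\in C_c^\infty(M(F))$, let $SO_\gamma(f)$ be the stable orbital integral. For $f'\in C_c^\infty(M'(F))$, let $SO_\gamma(f')$ be the sum of the orbital integrals of $f'$ over the classes that correspond to $\gamma$; this sum may be empty. The Haar measures on the groups and on the centralizers are chosen compatibly. We say that $f$ and $f'$ \emph{match} if $SO_\gamma(f)=SO_\gamma(f')$ for all strongly regular $\gamma$.

A virtual character is \emph{stable} if it is constant on strongly regular stable classes. A virtual character $\Theta'$ of $M'(F)$ is the \emph{transfer} of a stable $\Theta$ if $\Theta'(\gamma')=\Theta(\gamma)$ for corresponding elements. We omit the Kottwitz sign, which plays no role here. The Weyl integration formula gives the following criteria.
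\begin{itemize}
\item[(T1)] $\Theta$ is stable if and only if $\Theta(f)=0$ whenever $f$ matches $0$. The same holds on $M'(F)$.
\item[(T2)] $\Theta$ is stable with transfer $\Theta'$ if and only if $\Theta(f)=\Theta'(f')$ whenever $f$ and $f'$ match.
\end{itemize}

\section{A Local to Global Argument}\label{global}

Throughout this section we assume that $G_{\der}$ is simply connected. Then so is $M_{\der}$. Put $D=M/M_{\der}=M'/M'_{\der}$. By Kneser's theorem, both $M(F)$ and $M'(F)$ map onto $D(F)$. Hence $\Lambda_M=\Lambda_{M'}$, and we denote this lattice by $\Lambda$.

\subsection{Construction of Global Data}
The next lemma is a variant of the construction in \cite[\S5]{ch}, with weak approximation added.

\begin{lm}\label{data}
There exist a totally imaginary number field $\F$, a finite set $S$ of at least two finite places, a finite place $w\notin S$, a quasi-split triple $(\G,\bP,\M)$ over $\F$, and a twist $(\G',\bP',\M')$ of it by a cocycle in $\bH=\M/Z(\G)$, with the following properties.
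\begin{itemize}
\item[(a)] For $x\in S\cup\{w\}$ we have $\F_x\simeq F$ and $(\G,\bP,\M)_x\simeq(G,P,M)$. Moreover $X^*(\M)_{\F}=X^*(M)_F$.
\item[(b)] The class of the cocycle is the given class in $H^1(F,H)$ at each $x\in S$, and it is trivial at each $x\notin S$.
\item[(c)] $\M(\F)$ is dense in $\prod_{x\in S\cup\{w\}}\M(\F_x)$.
\end{itemize}
\end{lm}

\begin{proof}
Let $E/F$ be a finite Galois extension that splits $G$, with group $\Gamma$. By Krasner's lemma there are a Galois extension $\E_0/\F_0$ of number fields with group $\Gamma$, and a place $v_0$ of $\F_0$, such that $\F_{0,v_0}=F$ and $\E_0\otimes_{\F_0}F=E$. Obtain $\F$ by adjoining to $\F_0$ the square roots of many negative rational numbers that are squares in $\QQ_p$. Then $\F$ is totally imaginary and has as many places above $v_0$ as we wish. Each of them has completion $F$, and has decomposition group $\Gamma$ in $\E=\E_0\F$. The action of $\Gamma$ on the based root datum defines $(\G,\bP,\M)$, and (a) holds at every place above $v_0$.

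For a connected reductive $\F$-group $\mathbf R$, let $A(\mathbf R)$ be the finite group dual to the component group of the Galois invariants in $Z(\widehat{\mathbf R})$. The sequence
\begin{equation}\label{kottwitz}
H^1(\F,\mathbf R)\to\bigoplus_xH^1(\F_x,\mathbf R)\to A(\mathbf R)
\end{equation}
is exact \cite[Proposition 2.6]{ko86}. If $\mathbf R$ splits over $\E$ and $x\mid v_0$, then $H^1(\F_x,\mathbf R)\to A(\mathbf R)$ is bijective \cite[Theorem 1.2]{ko86}. Choose a set $S$ of places above $v_0$ such that $|S|\geq2$ and $|S|$ is divisible by $|A(\bH)|$. Choose two further places $w$ and $w_0$ above $v_0$. Then \eqref{kottwitz} for $\bH$ gives (b).

For (c), put $S_1=S\cup\{w\}$ and $\D=\M/\M_{\der}$. Choose an exact sequence $1\to\mathbf R\to\mathbf Q\to\D\to1$ of tori split by $\E$, with $\mathbf Q$ induced. Adjusting the component at $w_0$ in \eqref{kottwitz}, we see that $H^1(\F,\mathbf R)$ maps onto $\prod_{x\in S_1}H^1(\F_x,\mathbf R)$. Also $\D(\F)$ maps onto $H^1(\F,\mathbf R)$. Hence $\D(\F_{S_1})$ is the product of $\D(\F)$ and the image of $\mathbf Q(\F_{S_1})$. Since $\mathbf Q$ has weak approximation, $\D(\F)$ is dense in $\D(\F_{S_1})$.

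Finally, $H^1(\F,\M_{\der})$ is trivial because $\F$ is totally imaginary, and $\M_{\der}$ has weak approximation \cite[Chapters 6 and 7]{pr}. So $\M(\F)$ maps onto $\D(\F)$, and its closure contains $\M_{\der}(\F_{S_1})$. The map $\M(\F_{S_1})\to\D(\F_{S_1})$ is open, and (c) follows.
\end{proof}

We fix these data, and write $\A$ for the adeles of $\F$. At each $x\notin S$ we identify the two triples, by modifying the inner twist by an element of $\bH(\bar\F_x)$. By Lang's theorem this can be done integrally for almost all $x$. Thus the adelic groups away from $S$ are identified.

\subsection{Products of Plancherel Measures}

\begin{pro}\label{rigid}
Let each of $\pi$ and $\pi^\flat$ be an irreducible unitary representation in the discrete automorphic spectrum of either $\M$ or $\M'$. Suppose that $\pi_x$ and $\pi^\flat_x$ have the same cuspidal support for all finite $x\notin S$. Then
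\[
\prod_{x\in S}\mu(\nu,\pi_x)=\prod_{x\in S}\mu(\nu,\pi^\flat_x).
\]
\end{pro}

\begin{proof}
Define the measures at all places by one $\F$-rational form $\omega$ and its pull-back to $\G'$. This multiplies both sides by the same constant. The identifications outside $S$ preserve these measures, since $\bH$ fixes $\omega$. With self-dual measures on the fields $\F_x$, the product measures are the Tamagawa measures for both groups.

The global intertwining operators continue meromorphically, and they satisfy $M_{\bP|\bar\bP}(\nu)M_{\bar\bP|\bP}(\nu)=1$ \cite{la76}. Let $V\supset S$ be a finite set of places, containing the infinite ones, outside which all the data are unramified. Consider vectors that are spherical outside $V$. On these, each of the two operators is the tensor product of the local operators at $V$, multiplied by a scalar. This scalar is the continuation of an Euler product that depends only on the $\pi_x$ with $x\notin V$. Since $\pi_x\simeq\pi_x^\flat$ for $x\notin V$, we obtain
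\[
\prod_{x\in V}\mu(\nu,\pi_x)=\prod_{x\in V}\mu(\nu,\pi^\flat_x).
\]
The factors at the finite places of $V-S$ cancel, by \eqref{product}. So for regular $\lambda$,
\[
\prod_{x\in S}\frac{\mu(s\lambda,\pi_x)}{\mu(s\lambda,\pi^\flat_x)}=\prod_{x\mid\infty}\frac{\mu(s\lambda,\pi^\flat_x)}{\mu(s\lambda,\pi_x)}.
\]
The left side is periodic in $s$. By Lemma \ref{complex}, the right side is a rational function of $s$ that tends to $1$ at infinity. Hence both sides equal $1$. Varying $\lambda$ completes the proof.
\end{proof}

\begin{cor}\label{trivial}
For a character $\chi$ of $\Lambda$, the function $\mu(\nu,\chi)$ is the same whether $\chi$ is regarded as a representation of $M(F)$ or of $M'(F)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{rigid} to the two trivial representations. Their local Plancherel measures have the same $|S|$-th power, and both are non-negative for imaginary $\nu$. So they are equal. A general $\chi$ only translates $\nu$.
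\end{proof}

\subsection{Euler--Poincar\'e Functions}
Let $f_{\EP}$ be Kottwitz's Euler--Poincar\'e function on $(M/A_M)(F)=M(F)/A_M(F)$. We recall its properties from \cite[\S2]{ko88}. Its orbital integrals vanish except at elliptic semisimple elements. At a regular element of an elliptic maximal torus $T$, the orbital integral is $\vol(T(F)/A_M(F))^{-1}$. Its trace on an irreducible $\pi$ is $\sum_i(-1)^i\dim\operatorname{Ext}^i(1,\pi)$. In particular, the trace vanishes unless $\pi$ has the cuspidal support of the trivial representation.

For $h\in\Lambda$, let $e_h\in C_c^\infty(M(F))$ be the product of $f_{\EP}$ and the characteristic function of $H_M^{-1}(h)$. Define $e'_h$ on $M'(F)$ in the same way.

\begin{lm}\label{ep}
\begin{itemize}
\item[(a)] The functions $e_h$ and $e'_h$ match. We have $SO_\gamma(e_h)\ne0$ if $\gamma$ is strongly regular and elliptic with $H_M(\gamma)=h$.
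\item[(b)] Let $\pi$ be an irreducible unitary representation of $M(F)$ with $\tr\pi(e_h)\ne0$ for some $h$. There is a unitary character $\chi_\pi$ of $\Lambda$ such that $\mu(\nu,\pi)=\mu(\nu,\chi_\pi)$, and $\tr\pi(e_h)=\chi_\pi(h)\tr\pi(e_0)$ for all $h$. The same holds for $M'$.
\end{itemize}
\end{lm}

\begin{proof}
An elliptic maximal torus $T$ transfers to every inner form \cite[\S10]{ko86}. In either group, the classes that correspond to a strongly regular $\gamma\in T(F)$ form a torsor under $\ker(H^1(F,T)\to H^1(F,D))$. All their orbital integrals are equal. This proves (a).

For (b), note that $e_h$ is invariant under the maximal compact subgroup of $A_M(F)$. So the central character of $\pi$ is unramified on $A_M(F)$. Let $Y$ be the finite non-empty set of unitary characters of $\Lambda$ that agree with it on $A_M(F)$. For $\chi\in Y$, the function $h\mapsto\chi(h)^{-1}\tr\pi(e_h)$ factors through the finite group $\Lambda/H_M(A_M(F))$. Its sum over this group is a positive multiple of $\tr(\pi\otimes\chi^{-1})(f_{\EP})$. So the sum vanishes unless $\pi$ and $\chi$ have the same cuspidal support.

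This happens for at most one $\chi\in Y$. Indeed, let $P_0=M_0N_0$ be a minimal parabolic subgroup of $M$. The cuspidal support of $\chi$ is $(M_0,\delta_{P_0}^{-1/2}\chi)$. Its unitary part $\chi|_{M_0(F)}$ is Weyl invariant, and it determines $\chi$. Fourier inversion now gives the formula for the trace, and \eqref{product} gives the formula for $\mu$.
\end{proof}

\subsection{A Simple Trace Formula}
Fix $v\in S$ and put $U=S-\{v\}$. Let $A^+$ be the identity component of the group of real points of the maximal $\QQ$-split central torus in $\operatorname{Res}_{\F/\QQ}\M$. We call a factorizable test function $\mathbf f=f_\infty\otimes\bigotimes_xf_x$ on $\M(\A)/A^+$ \emph{simple} if it has the following properties:
\begin{itemize}
\item $f_\infty$ is supported on strongly regular elements;
\item for each $u\in U$, we have $f_u=e_{h_u}$ with some $h_u\in\Lambda$;
\item $f_w$ lies in the sum of the supercuspidal Bernstein components.
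\end{itemize}
Simple functions on $\M'(\A)/A^+$ are defined in the same way, using $e'_{h_u}$.

\begin{pro}\label{tf}
There is a constant $c>0$ such that, for all simple $\mathbf f$,
\[
\sum_\pi m(\pi)\tr\pi(\mathbf f)=c\sum_\gamma SO_\gamma(\mathbf f).
\]
Here $\pi$ runs over the cuspidal spectrum of $\M(\F)A^+\backslash\M(\A)$, with multiplicities $m(\pi)$, and this sum converges absolutely. The element $\gamma$ runs over the strongly regular elliptic stable classes in $\M(\F)$. The term $SO_\gamma(\mathbf f)$ is the product of the local stable orbital integrals, formed with the Tamagawa measure on the centralizer. The same formula holds for $\M'$, with a constant $c'>0$ and with the same set of $\gamma$.
\end{pro}

\begin{proof}
This is the argument of \cite[\S5]{ko88}. We give it for $\M'$, which may be taken to be $\M$.

Suppose first that $f_\infty$ is finite under a maximal compact subgroup, with no condition on its support. The function is cuspidal at $w$ and at $u\in U$, and its orbital integrals at $u$ vanish off the elliptic semisimple set. Arthur's simple trace formula \cite[\S7]{ar88} therefore applies. Its geometric side is the sum of the elliptic semisimple orbital integrals, weighted by the volumes of the centralizers. On the spectral side, $f_w$ kills the properly induced terms and the residual spectrum. What remains is the trace of a trace class operator on the cuspidal spectrum. Both sides are distributions in $f_\infty$, so the identity extends to all smooth compactly supported $f_\infty$. When the function is simple, only strongly regular classes contribute.

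By the pre-stabilization of Langlands and Kottwitz \cite[\S9]{ko86}, the geometric side equals
\[
c'\sum_\gamma\sum_\kappa\sum_\delta\langle\obs(\delta),\kappa\rangle\,O_\delta(\mathbf f).
\]
Here $c'$ is the Tamagawa number, adjusted for the choice of Haar measure. The element $\delta$ runs over the $\M'(\A)$-classes that correspond to $\gamma$ at every place. If $T$ is the centralizer of $\gamma$, then $\kappa$ runs over a subgroup of the Galois invariants of $\widehat T/Z(\widehat M)$.

Fix $u\in U$. Only those $\gamma$ that are elliptic at $u$ contribute. For these, the invariants of $\widehat T/Z(\widehat M)$ under the decomposition group at $u$ form a finite group, dual to $H^1(\F_u,T\cap\M_{\der})$. So each $\kappa\ne1$ defines a non-trivial character of this cohomology group. That group acts transitively on the possible classes $\delta_u$. The action multiplies $\langle\obs(\delta),\kappa\rangle$ by the character, and it does not change $O_{\delta_u}(e'_{h_u})$. Hence the terms with $\kappa\ne1$ vanish.
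\end{proof}

\section{Transfer for Arbitrary Levi Subgroups}\label{transfer}

\subsection{Statement of Theorem}
We return to the general setting of Section \ref{inner}. Let $\cA$ be the polynomial algebra over $\CC$ in the symbols $z_{\lambda,n}$, for regular $\lambda$ and $n\in\ZZ$. By Lemma \ref{center}, each $a\in\cA$ defines an element of the Bernstein center of $M(F)$, and also one of $M'(F)$. On both groups, $a(\sigma)$ is computed from the function $\mu(\cdot,\sigma)$ by the same rule.

\begin{thm}\label{multiplier}
If $f\in C_c^\infty(M(F))$ and $f'\in C_c^\infty(M'(F))$ match, then $a\cdot f$ and $a\cdot f'$ match for every $a\in\cA$.
\end{thm}

\subsection{Proof of Theorem \ref{multiplier}}

(\emph{Step 1}) We reduce to the case where $G_{\der}$ is simply connected. Let $G_1\to G$ be a $z$-extension with kernel $Z_1$, and twist it by the given cocycle to obtain $G_1'\to G'$. Let $M_1$ and $M'_1$ be the preimages of $M$ and $M'$. The maps on $F$-points are surjective, and inflation preserves Plancherel measures. Integration over $Z_1(F)$ therefore commutes with the action of $\cA$. It also preserves matching: the stable orbital integral at $\gamma$ of the resulting function is the integral of the original stable orbital integrals over the lifts of $\gamma$.

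It remains to lift $(f,f')$ to a matching pair. Put $D_1=M_1/M_{1,\der}$. The map $Z_1\to D_1$ has finite kernel. So there is $\xi\in C_c^\infty(D_1(F))$ with $\int_{Z_1(F)}\xi(zd)\,dz=1$ for every $d$ that comes from the support of the inflation of $f$ or $f'$. Multiply the two inflations by the pull-back of $\xi$. The products have compact support, they match, and they integrate to $f$ and $f'$. We may thus use the results of Section \ref{global}.

\smallskip
(\emph{Step 2}) Let $\mathbf f$ and $\mathbf f'$ be simple functions whose components are $f$ and $f'$ at $v$, are $e_{h_u}$ and $e'_{h_u}$ at each $u\in U$, and agree outside $S$. Let $a\cdot\mathbf f$ and $a\cdot\mathbf f'$ be obtained by applying $a$ at $v$. We claim that
\begin{equation}\label{geom}
\sum_\gamma SO_\gamma(a\cdot\mathbf f)=\sum_\gamma SO_\gamma(a\cdot\mathbf f').
\end{equation}

For a cuspidal representation $\pi$ of $\M$, put $b_\pi=c^{-1}m(\pi)\tr\pi(\mathbf f)$. For one of $\M'$, put $b_\pi=-c'^{-1}m(\pi)\tr\pi(\mathbf f')$. Let $I$ be the disjoint union of the two sets of $\pi$ with $b_\pi\ne0$. Proposition \ref{tf} and Lemma \ref{ep}(a) give $\sum_I|b_\pi|<\infty$ and $\sum_Ib_\pi=0$.

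Now apply elements $z_x$ of the Bernstein centers at finitely many finite places $x\notin S$, and replace each $h_u$ by $h_u+k_u$ with $k_u\in\Lambda$. The new functions satisfy the same conditions. By Lemma \ref{ep}(b), we obtain
\begin{equation}\label{separate}
\sum_{\pi\in I}b_\pi\prod_xz_x(\pi_x)\prod_{u\in U}\chi_{\pi_u}(k_u)=0.
\end{equation}
The functions of $\pi$ that multiply $b_\pi$ here span a unital algebra. By (Z1) and (Z2), they are bounded on $I$, and the algebra is closed under complex conjugation. Its uniform closure is therefore $C(X)$ for a compact space $X$, which receives a map from $I$. By \eqref{separate}, the numbers $b_\pi$ push forward to the zero measure on $X$. So their sum over each fiber of $I\to X$ is zero.

Two members of a fiber have the same cuspidal support at every finite $x\notin S$, and the same character $\chi_{\pi_u}$ at every $u\in U$. By Lemma \ref{ep}(b) and Corollary \ref{trivial}, their Plancherel measures agree at every $u\in U$. By Proposition \ref{rigid}, they then agree at $v$. Thus $a(\pi_v)$ is constant on each fiber. It is bounded on $I$ by (Z1), and therefore $\sum_Ia(\pi_v)b_\pi=0$. By Proposition \ref{tf}, this is \eqref{geom}.

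\smallskip
(\emph{Step 3}) We isolate one term of \eqref{geom}. The group $M(F)$ has a supercuspidal representation \cite{bp}. Let $f_w$ be the restriction to $\ker H_M$ of a matrix coefficient of it that does not vanish at $1$, extended by zero. Evaluation at $1$ is a stable distribution \cite[Proposition 1]{ko88}. Hence $SO_\gamma(f_w)\ne0$ on a non-empty open set of strongly regular elements $\gamma$.

Suppose that $a\cdot f$ and $a\cdot f'$ do not match. Then $SO_\gamma(a\cdot f)\ne SO_\gamma(a\cdot f')$ on a non-empty open set of strongly regular elements. By Lemma \ref{data}(c), there is $\gamma_0\in\M(\F)$ that lies in this set at $v$, is elliptic at every $u\in U$, and satisfies $SO_{\gamma_0}(f_w)\ne0$. Let $h_u$ be the value of $H_M$ on $\gamma_0$ at $u$. At the remaining places choose non-negative functions that are positive at $\gamma_0$. We take $f_\infty$ with strongly regular support, and almost all $f_x$ equal to the unit of the spherical Hecke algebra. The product of the stable orbital integrals at $\gamma_0$ over the places other than $v$ is then non-zero, and it is the same for $\mathbf f$ and $\mathbf f'$.

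Strongly regular stable classes are determined by their images in the affine adjoint quotient of $\M$, whose $\F$-points are discrete and closed in its adelic points. So only finitely many stable classes meet the supports in \eqref{geom}. Shrink the function at one finite place outside $S\cup\{w\}$ to a small neighborhood of $\gamma_0$. This removes every class except that of $\gamma_0$. Now \eqref{geom} gives $SO_{\gamma_0}(a\cdot f)=SO_{\gamma_0}(a\cdot f')$, a contradiction. \qed

\subsection{Proof of Theorem \ref{mainA}}
Only finitely many representations occur in $\Theta$ and $\Theta'$. By Lemma \ref{center}(b) and interpolation, there is $a\in\cA$ that equals $1$ on those whose Plancherel measure is $m$, and equals $0$ on the others. Then
\[
\Theta[m](f)=\Theta(a\cdot f),\qquad\Theta'[m](f')=\Theta'(a\cdot f').
\]
Parts (a) and (b) now follow from Theorem \ref{multiplier}, (T1) and (T2).

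For (c), let $\sigma'$ be a discrete series representation of $M'(F)$, and let $O'$ be its orbit under unitary unramified twists. The trace Paley--Wiener theorem \cite{bdk} provides a pseudo-coefficient $f'$. This is a cuspidal function whose trace is $1$ on $O'$ and $0$ on the other irreducible tempered representations. Every cuspidal function on either group matches a cuspidal function on the other \cite[I.4.11]{mw}. Let $f$ be a cuspidal function that matches $f'$.

The values of matching functions at $1$ agree up to a fixed sign \cite[Proposition 2]{ko88}. By Theorem \ref{multiplier}, we have $(a\cdot f')(1)=\pm(a\cdot f)(1)$ for all $a\in\cA$. Cuspidal functions have trace zero on properly induced representations. So the Plancherel formula \cite{wa} turns this identity into
\[
\int_{O'}a(\tau)\,d\eta'(\tau)=\int_Oa(\tau)\,d\eta(\tau),\qquad a\in\cA.
\]
Here $\eta'$ is a non-zero positive measure, $O$ is a finite union of compact orbits of discrete series of $M(F)$, and $\eta$ is a finite complex measure.

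The map $\tau\mapsto(z_{\lambda,n}(\tau))_{\lambda,n}$ sends $O$ and $O'$ onto compact sets. Suppose that these sets are disjoint. By Lemma \ref{center}(c) and the Stone--Weierstrass theorem, there are elements $a$ that are arbitrarily close to $1$ on $O'$ and to $0$ on $O$. This contradicts the identity. So some member of $O$ has the same Plancherel measure as some member of $O'$. After twisting both, we may take the latter to be $\sigma'$. The same argument applies with $M$ and $M'$ exchanged. \qed

\section{Artin Factors for Levi Subgroups of Type $A$}\label{artin}

In this section $G$ is split and $M$ satisfies \eqref{typeA}. Twisting gives $M'\subseteq\tM'$, where $\tM'(F)$ is a product of general linear groups over division algebras. An irreducible representation of $\tM'(F)$ restricts to a finite direct sum of irreducible representations of $M'(F)$, and these are conjugate under $\tM'(F)$ \cite{ta}.

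We take $\omega$ to be the wedge product of the coordinates in a Chevalley basis, and we give $F$ the measure that is self-dual for $\psi$. Replacing $\psi$ by $\psi(b\,\cdot)$ multiplies both sides of the formula in Theorem \ref{mainB} by $|b|^{-\dim N}$. So it suffices to prove each case of the formula for one $\psi$.

\begin{rem}
If $G_{\der}$ is simply connected, then \eqref{typeA} holds for every Levi subgroup whose simple factors are of type $A$. To see this, extend the standard representations of the factors of $M_{\der}$ to $M$, and adjoin a basis of $X^*(M)$.
\end{rem}

\subsection{Passage to the Split Form}
Part (a) of the next proposition is Choiy's working hypothesis, and part (b) contains his main theorem; compare \cite{va}.

\begin{pro}\label{jl}
Let $\tsigma'$ be an irreducible representation of $\tM'(F)$.
\begin{itemize}
\item[(a)] All constituents of $\tsigma'|_{M'(F)}$ have the same Plancherel measure.
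\item[(b)] Suppose that $\tsigma'$ is essentially square-integrable, and let $\tsigma$ be its Jacquet--Langlands transfer to $\tM(F)$. Then the constituents of $\tsigma|_{M(F)}$ also have this Plancherel measure.
\end{itemize}
\end{pro}

\begin{proof}
The center of $H'=M'/Z(G')$ is $Z(M)/Z(G)$. This is a split torus, since its character group is free on the simple roots outside $M$. So $H'(F)\to M'_{\ad}(F)$ is surjective, and the constituents are conjugate under $H'(F)$. An element of $H'(F)$ defines an $F$-automorphism of $G'$. It preserves $P'$, $\bar P'$, the form $\varphi^*\omega$ and the unramified characters of $M'(F)$. This proves (a), including the case $G'=G$.

The character $\Theta$ of $\tsigma|_{M(F)}$ is stable, because stably conjugate elements are conjugate in $\tM(F)$. By the character identity of \cite{dkv}, its transfer $\Theta'$ is the character of $\tsigma'|_{M'(F)}$, up to sign. By (a), $\Theta=\Theta[m]$ for some $m$. Theorem \ref{mainA}(b) then gives $\Theta'=\Theta'[m]$.
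\end{proof}

\subsection{Comparison of $\gamma$-Factors}
In this subsection $M$ is maximal. Let $\tilde\alpha$ be the corresponding fundamental weight. Write $r=\bigoplus_ir_i$, where $r_i$ is the irreducible representation whose weights are the coroots $\beta^\vee$ with $\langle\tilde\alpha,\beta^\vee\rangle=i$. Each of these weights has multiplicity one.

We fix a pinning, so that $\psi$ defines a generic character. A generic representation of $\tM(F)$ has exactly one $\psi$-generic constituent on $M(F)$. We recall the properties of Shahidi's factors $\gamma^{\Sh}(s,\sigma,r_i,\psi)$ for generic $\sigma$ \cite[Theorem 3.5 and Corollary 3.6]{sh90}. Over a $p$-adic field they are rational in $q^{-s}$, and an unramified twist translates $s$ as it does for Artin factors. Moreover:
\begin{itemize}
\item[(S1)] They equal the Artin factors if the field is archimedean, or if $\sigma$ has an Iwahori-fixed vector.
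\item[(S2)] $\gamma^{\Sh}(s,\sigma,r_i,\psi)\,\gamma^{\Sh}(1-s,\sigma^\vee,r_i,\bar\psi)=1$.
\item[(S3)] For a globally generic cuspidal $\pi$ and a large finite set of places $V$,
\[
L^V(s,\pi,r_i)=\prod_{x\in V}\gamma^{\Sh}(s,\pi_x,r_i,\psi_x)\cdot L^V(1-s,\pi,r_i^\vee).
\]
\item[(S4)] For unitary $\sigma$, we have
\[
\mu(s\tilde\alpha,\sigma)=\prod_i\gamma^{\Sh}(is,\sigma,r_i,\psi)\,\gamma^{\Sh}(-is,\sigma^\vee,r_i,\bar\psi).
\]
\end{itemize}

We also need two results about an imaginary CM field $\K$. We use the terminology of \cite[\S\S2.1, 5.1]{blggt}.
\begin{itemize}
\item[(G1)] Let $\Pi$ be a regular algebraic, conjugate self-dual, cuspidal representation of $GL_n(\A_{\K})$, of weight $(a_{\tau,k})$. It has an associated totally odd, polarized compatible system, which is pure of weight $n-1$. The $\tau$-Hodge--Tate numbers are the $a_{\tau,k}+n-k$. At each finite place $x$, the Frobenius semisimple Weil--Deligne representation is the $L$-parameter of $\Pi_x|\det|^{(1-n)/2}$. See \cite[Theorem 2.1.1]{blggt}, which collects the work of many authors, and \cite[\S1]{pt}.
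\item[(G2)] Let $\mathcal R$ be a pure, regular, totally odd, polarized weakly compatible system over $\K$. Then its completed $L$-function continues meromorphically and satisfies $\Lambda(\mathcal R,s)=\epsilon(\mathcal R,s)\Lambda(\mathcal R^\vee,1-s)$ \cite[Corollary 2.2]{pt}. Irreducibility is not required.
\end{itemize}

We choose $\K$ as follows. Start with a totally real field that has $F$ as a completion, and with an imaginary quadratic field $\QQ(\sqrt{-d})$ in which $p$ splits. Adjoin to the first field square roots of positive rational numbers that are squares in $\QQ_p$. In this way we obtain a totally real field $\K^+$, of degree divisible by $4$, in which $-d$ is a local square at all places above the primes that ramify in $\QQ(\sqrt{-d})$. Put $\K=\K^+(\sqrt{-d})$, and let $c$ now denote complex conjugation. Then $\K/\K^+$ is unramified at all finite places, and split above $p$. Fix a place $v$ of $\K$ with $\K_v=F$, and identify $\K_{cv}$ with $F$ by means of $c$.

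\begin{lm}\label{globalize}
Let $\rho$ be an irreducible unitary supercuspidal representation of $GL_n(F)$. Choose one embedding $\tau:\K\to\CC$ in each conjugate pair, and a dominant weight $a_\tau$ for each. There is a regular algebraic, conjugate self-dual, cuspidal representation $\Pi$ of $GL_n(\A_{\K})$ with these weights, such that $\Pi_v$ is an unramified twist of $\rho$, and $\Pi_x$ is unramified for all $x\mid p$ other than $v$ and $cv$.
\end{lm}

\begin{proof}
We use the usual Poincar\'e series. By the condition on the degree, there is a unitary group $\mathbf U$ in $n$ variables over $\K^+$ that is compact at infinity and quasi-split at all finite places. Define a compactly supported function on its adelic points, non-zero at $1$, as follows. At infinity, take a matrix coefficient of the irreducible representation that corresponds to the weights $a_\tau$. At the place below $v$, take a matrix coefficient of $\rho$, restricted to $|\det|=1$. At the other finite places, take characteristic functions of compact open subgroups, which are maximal above $p$.

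The support contains finitely many rational points. By shrinking the subgroup at one place prime to $p$, we ensure that it contains only $1$. The sum of the left translates by $\mathbf U(\K^+)$ is then a non-zero function on the compact automorphic quotient. Take an irreducible summand onto which it projects non-trivially. This summand has the prescribed components at infinity and above $p$.

By \cite[Corollaire 5.3]{lab}, it has a base change $\Pi$ to $GL_n(\A_{\K})$. This is an isobaric sum of conjugate self-dual discrete representations, and it is compatible with local base change at the archimedean and the split places. Since $\Pi_v$ is supercuspidal, $\Pi$ is cuspidal.
\end{proof}

Fix a non-trivial character $\Psi$ of $\A_{\K}/\K$ with $\Psi\circ c=\bar\Psi$, and put $\psi=\Psi_v$. Then $\Psi_{cv}=\bar\psi$.

\begin{pro}\label{gamma}
Let $\tsigma$ be an irreducible unitary supercuspidal representation of $\tM(F)$, with $L$-parameter $\phi$. Let $\sigma$ be its $\psi$-generic constituent on $M(F)$. For each $i$ there is $c_i\in\CC^\times$ such that
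\begin{align*}
\gamma^{\Sh}(s,\sigma,r_i,\psi)&=c_i\,\gamma(s,r_i\circ\phi,\psi),\\
\gamma^{\Sh}(s,\sigma^\vee,r_i,\bar\psi)&=c_i^{-1}\gamma(s,r_i^\vee\circ\phi,\bar\psi).
\end{align*}
\end{pro}

\begin{proof}
Put $\Delta(s)=\gamma^{\Sh}(s,\sigma,r_i,\psi)/\gamma(s,r_i\circ\phi,\psi)$. By (S2) and its analogue for Artin factors, the corresponding quotient for $(\sigma^\vee,\bar\psi)$ is $\Delta(1-s)^{-1}$. So we must show that $\Delta$ is constant.

\smallskip
(\emph{Step 1}) We construct a system to which (G2) applies. Apply Lemma \ref{globalize} to each factor of $\tsigma$. This gives a cuspidal representation $\Pi=\bigotimes_j\Pi_j$ of $\tM(\A_{\K})$, and (G1) gives compatible systems $\mathcal R_j$. Let $\mathcal R$ be the composite of $(\mathcal R_j)_j$ with $r_i$. It is a weakly compatible system, since $r_i$ is algebraic. Let $d_j$ be the degree of homogeneity of $r_i$ in the $j$-th factor, and put $k=\sum_jd_j(n_j-1)$. Then $\mathcal R$ is pure of weight $k$. Its local parameters are $(r_i\circ\phi_x)\otimes|\cdot|^{-k/2}$, where $\phi_x$ is the $L$-parameter of $\Pi_x$.

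We check that $\mathcal R$ is totally odd and polarized. Let $\varepsilon$ be the cyclotomic character, and fix a complex conjugation $c$ in the absolute Galois group of $\K^+$. Each member $\rho_j$ of $\mathcal R_j$ is totally odd, so its polarization is a symmetric form. In an orthonormal basis this says that
\[
\rho_j(cgc)=\varepsilon(g)^{1-n_j}\,{}^t\rho_j(g)^{-1}.
\]
An irreducible algebraic representation of $\prod_jGL_{n_j}$ carries a non-degenerate symmetric form for which transposition is the adjoint operation, namely the contravariant form. With this form on $r_i$, each member $\rho$ of $\mathcal R$ satisfies
\[
\langle\rho(g)y,\rho(cgc)y'\rangle=\varepsilon(g)^{-k}\langle y,y'\rangle.
\]
The multiplier extends to $\K^+$ as $\varepsilon^{-k}\delta_{\K/\K^+}^{k+1}$, which is $-1$ on every complex conjugation. This is the required polarization.

Let $\Lambda_\tau\in\prod_j\ZZ^{n_j}$ be the vector of $\tau$-Hodge--Tate numbers of the $\mathcal R_j$. Those of $\mathcal R$ are the integers $\langle\Lambda_\tau,\beta^\vee\rangle$, where $\beta^\vee$ runs over the weights of $r_i$. These weights are distinct. For one $\tau$ in each conjugate pair, Lemma \ref{globalize} allows $\Lambda_\tau$ to be any vector that is strictly decreasing in each block. We choose it outside the finitely many hyperplanes $\langle\,\cdot\,,\beta_1^\vee-\beta_2^\vee\rangle=0$. The numbers at the conjugate embedding are obtained by $h\mapsto k-h$. Hence $\mathcal R$ is regular, and (G2) applies.

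\smallskip
(\emph{Step 2}) We compare the functional equations. Regard the split groups $G$ and $M$ as groups over $\K$. The forms in $\Pi$ restrict to cusp forms on $M(\A_{\K})$, and their Whittaker integrals do not change. So the restriction contains a globally $\Psi$-generic cuspidal representation $\pi$, and $\pi_x$ is the $\Psi_x$-generic constituent of $\Pi_x$. Put
\[
\Delta_x(s)=\gamma^{\Sh}(s,\pi_x,r_i,\Psi_x)/\gamma(s,r_i\circ\phi_x,\Psi_x).
\]
After a translation of $s$ by $k/2$, the equation in (G2) is the equation (S3) with Artin factors in place of Shahidi's. At infinity this uses the description of the Hodge--Tate numbers in (G1). By (S1), the product of the $\Delta_x$ over the finite places is therefore constant.

Group this finite product by residue characteristic, as $\prod_\ell B_\ell(\ell^{-s})$ with rational functions $B_\ell$. A zero or pole of $B_\ell$ in $\CC^\times$ produces a vertical progression in $s$, of step $2\pi/\log\ell$. Progressions that belong to different primes have at most one point in common, so finitely many of them cannot cancel. Hence each $B_\ell$ is a monomial. The numbers $\log\ell$ are linearly independent over $\QQ$, so each $B_\ell$ is constant.

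By (S1), $\Delta_x=1$ at the places $x\mid p$ other than $v$ and $cv$. Thus $\Delta_v\Delta_{cv}$ is constant. Now $\pi_v$ is an unramified twist of $\sigma$, so $\Delta_v(s)=\Delta(s+s_0)$ for some $s_0$. Since $\Pi_{cv}\simeq\Pi_v^\vee$ and $\Psi_{cv}=\bar\psi$, we have $\pi_{cv}\simeq\pi_v^\vee$, and so $\Delta_{cv}(s)=\Delta_v(1-s)^{-1}$. We conclude that
\begin{equation}\label{reflect}
\Delta(s+s_0)/\Delta(1-s+s_0)\quad\text{is constant.}
\end{equation}

\smallskip
(\emph{Step 3}) We separate $v$ from $cv$ by twisting. By the Grunwald--Wang theorem, there is a Hecke character $\theta$ of finite order that is any given unramified character of finite order at $v$, and is trivial at the other places above $p$. Put $\eta=\theta/(\theta\circ c)$. Choose a character $\lambda$ of $\tM$ whose common pairing with the weights of $r_i$ is non-zero. The representation $\Pi\otimes(\eta\circ\lambda)$ has all the properties used above. Passing to it multiplies $q^{-s_0}$ by a root of unity, and every root of unity occurs in this way.

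Regard $\Delta$ as a rational function of $t=q^{-s}$. By \eqref{reflect}, there is $b\in\CC^\times$ such that the divisor of $\Delta$ on $\mathbb P^1$ is invariant under $t\mapsto\zeta b/t$ for all roots of unity $\zeta$. It is then invariant under every map $t\mapsto\zeta t$, so it is supported on $\{0,\infty\}$. The map $t\mapsto b/t$ exchanges these two points, and the divisor has degree zero. Hence the divisor vanishes, and $\Delta$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{mainB}}
Suppose first that $G'=G$, that $M$ is maximal, and that $\tsigma'$ is supercuspidal. After translating $\nu$, we may assume that $\tsigma'$ is unitary. Both sides are invariant under translation by $\ma^*_{G,\CC}$, so we may take $\nu=s\tilde\alpha$. By Proposition \ref{jl}(a), we may assume that $\sigma'$ is $\psi$-generic. The formula now follows from (S4) and Proposition \ref{gamma}, since $c_i$ and $c_i^{-1}$ cancel.

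In general, let $(\widetilde L',\widetilde\rho')$ be the cuspidal support of $\tsigma'$, and put $L'=\widetilde L'\cap M'$. The corresponding split Levi subgroup $L$ again satisfies \eqref{typeA}. Restriction commutes with parabolic induction, so $\sigma'$ has cuspidal support $(L',\rho')$ for some constituent $\rho'$ of $\widetilde\rho'|_{L'(F)}$. The left side of the formula thus factors as in \eqref{product}.

The right side factors in the same way. Indeed, Artin $\gamma$-factors are additive, and they depend only on the semisimple parameter
\[
y\mapsto\phi\big(y,\operatorname{diag}(|y|^{1/2},|y|^{-1/2})\big),\qquad y\in W_F.
\]
The representations $\tsigma'$ and $\widetilde\rho'$ have the same semisimple parameter, and the restriction of $r$ is the direct sum of the representations attached to the pairs $(L_\alpha,L)$.

For $G'=G$, this reduces the formula to the first case. So the formula holds for all irreducible representations on the split groups. For general $G'$, it reduces the formula to the case where $\tsigma'$ is supercuspidal. The Jacquet--Langlands transfer of such a representation has the same $L$-parameter, and Proposition \ref{jl}(b) completes the proof. \qed

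\section{Applications}\label{appl}

We keep the assumptions of Section \ref{artin}, and we assume that $M$ is maximal.

\begin{cor}
In the situation of Proposition \ref{gamma}, Shahidi's $L$-factor $L(s,\sigma,r_i)$ equals the Artin factor $L(s,r_i\circ\phi)$. In particular, this holds for the exterior cube $L$-factors of unitary supercuspidal representations of $GL_6(F)$, $GL_7(F)$ and $GL_8(F)$.
\end{cor}

\begin{proof}
By definition \cite[\S7]{sh90}, $L(s,\sigma,r_i)^{-1}$ is the polynomial in $q^{-s}$ with constant term $1$ that has the same zeros as $\gamma^{\Sh}(s,\sigma,r_i,\psi)$. The Artin factor is obtained from its $\gamma$-factor by the same rule, because $\phi$ has bounded image. Now apply Proposition \ref{gamma}. The exterior cubes arise from the Levi subgroups of type $A_{n-1}$ in the simply connected groups of type $E_n$.
\end{proof}

In \cite[\S7]{ch}, reducibility points are transferred when the representations on both groups are supercuspidal. We can now locate the positive ones for every unitary supercuspidal representation $\sigma'$ of $M'(F)$. Choose a unitary $\tsigma'$ whose restriction contains $\sigma'$, and let $\phi$ be its $L$-parameter. Let $S_k$ be the irreducible representation of $SL_2(\CC)$ of dimension $k$. Let $n_i(k)$ be the multiplicity of $1\boxtimes S_k$ in $r_i\circ\phi$, and put $n_i(k)=0$ when $k$ is not a positive integer.

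\begin{cor}
For real $s>0$, the representation $\Ind_{P'}^{G'}\sigma'_{s\tilde\alpha}$ is reducible if and only if
\[
\sum_i\big(n_i(2is-1)-n_i(2is+1)\big)>0.
\]
\end{cor}

\begin{proof}
For $s>0$, the representation is reducible exactly when $\mu(s\tilde\alpha,\sigma')$ has a pole \cite[\S5.4]{si}. By Theorem \ref{mainB},
\[
\mu(s\tilde\alpha,\sigma')=\prod_i\gamma(is,r_i\circ\phi,\psi)\,\gamma(-is,r_i^\vee\circ\phi,\bar\psi).
\]
Since $\phi(W_F)$ is bounded, only the summands $1\boxtimes S_k$ produce real zeros or poles. The function $\gamma(z,1\boxtimes S_k,\psi)$ has one real pole, at $z=(k+1)/2$, and one real zero, at $z=-(k-1)/2$. Both are simple. The sum in the statement is therefore the order of the pole at $s$.
\end{proof}

\end{document}
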